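\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,fullpage,tikz,hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\diag}{diag}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cG}{\mathcal G}
\newcommand{\hS}{\widehat S}
\newcommand{\ta}{\widetilde a}
\newcommand{\tb}{\widetilde b}
\newcommand{\tc}{\widetilde c}
\newcommand{\td}{\widetilde d}

\title{A short proof of the integral formulas\\ for walks avoiding a quadrant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Raschel and Trotignon gave two contour-integral expressions for the generating
function of diagonally symmetric walks in the three-quarter plane. We prove both by
a short, self-contained argument in two steps. First, one residue computation relates
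the walks ending on the diagonal to the walks that have just left the cone. Second,
Cauchy's formula eliminates the latter. The cone is not split, and the proof needs no
index, no anti-Tutte's invariant and no theory of Riemann--Hilbert problems. It allows
weighted steps, and it shows that the two published expressions are the same integral.
\end{abstract}

\section{Introduction}

\paragraph{Context.}
A lattice walk avoids a quadrant if all its points belong to
\[
  \mathcal C=\{(j,k)\in\mathbb Z^2:\max(j,k)\geq0\}.
\]
Bousquet-M\'elou \cite{BM16} began the enumeration of these walks, following that of
walks confined to a quadrant \cite{BMM,Ra}. The results closest to our subject are the
following.
\begin{itemize}
\item Raschel and Trotignon \cite{RT} obtain two \textit{contour-integral expressions},
valid for eight symmetric step sets. They cut $\mathcal C$ along the diagonal, combine
the equations of the pieces, and derive a boundary value problem. They solve it twice
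by Riemann--Hilbert theory, once after computing an index and once after constructing
an anti-Tutte's invariant.
\item The same cut is used to study the \textit{nature of the series}. Dreyfus and
Trotignon \cite{DT} classify the four models with an infinite group.
Bousquet-M\'elou \cite{BM23} solves five of the eight models by means of invariants.
\item Elvey Price \cite{EP} treats \textit{all non-singular small step sets}. He cuts
$\mathcal C$ into three quadrants, lifts their equations to an elliptic uniformization
of the kernel curve, and glues them there. His integrals are written in the
uniformizing variable.
\end{itemize}
Our aim is to prove the two formulas of \cite{RT} as directly as possible. We do not
address the non-symmetric models of \cite{EP}.

\paragraph{Strategy.}
The generating function involves negative as well as positive powers of its variables,
which prevents the usual substitution of a root of the kernel. This is why the cone is
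cut in the works above. The series does converge, however, on tori where the kernel has
no zero. There we can divide by the kernel and extract the diagonal. The result is
\begin{equation}
\label{eq:intro}
  \sqrt{\td(y)}\,D(y)=y-E(X(y)),
\end{equation}
where $D$ counts walks ending on the diagonal, $E$ counts walks stopped at their first
exit from $\mathcal C$, $X$ is a root of the kernel and $\td$ is its discriminant.

The formulas involve a contour $\cL$, a function $w$ that folds $\cL$ onto a segment,
and a root $y_1$ of $\td$. Divide \eqref{eq:intro} by $\sqrt{w(y)-w(y_1)}$. The
left-hand side becomes analytic inside $\cL$, so Cauchy's formula reproduces it. The
term containing $E$ has equal values on the two sides of the fold, so it contributes
nothing. What remains is the desired formula.

\paragraph{Main results.}
We work under the following assumption.
\begin{enumerate}[label=(H),ref=(H)]
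\item\label{H} The weights of the steps are the coefficients of
\[
  \hS(x,y)=\alpha(x+y)+\beta(x^{-1}+y^{-1})+\gamma xy+\delta x^{-1}y^{-1},
\]
where $\alpha,\beta,\gamma,\delta\geq0$ and the sums $\alpha+\beta$, $\alpha+\gamma$,
$\beta+\delta$ are positive.
\end{enumerate}
Weights in $\{0,1\}$ give exactly the eight models of \cite{RT}.
Theorems~\ref{thm:main} and~\ref{thm:other} below are Theorems~7 and~6 of \cite{RT},
for all weights satisfying \ref{H} and all $t\in(0,1/\hS(1,1))$. Bounded and unbounded
contours are handled together. We also evaluate in closed form the exponential factor
that occurs in Theorem~\ref{thm:other}.

\paragraph{Origin of the ingredients.}
Decomposing a walk at its first exit is classical \cite{Sp}. Dividing by the kernel to
extract a diagonal is part of Bousquet-M\'elou's solution of Kreweras' quadrant model
\cite[Sec.~2.3]{BM05}. Fayolle, Franceschi and Raschel \cite{FFR} use Fourier transforms
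to study reflected Brownian motion in an uncut three-quarter plane, and they suggest
that discrete walks might be treated likewise. The description of $\cL$ and the
construction of $w$ go back to \cite[Chap.~5]{FIM} and \cite{Ra}; see also \cite{BBMR}.
Finally, the multiplier $\sqrt{\td}/\sqrt{w-w(y_1)}$ is already in
\cite[Sec.~3.6]{RT}, where it emerges at the end of the computation with the
anti-invariant. Taking it as a definition makes that computation unnecessary.

No result of these works is assumed. We use basic complex analysis and one classical
property of Weierstrass' function $\wp$, stated in Appendix~\ref{app:gluing}.

\paragraph{Structure of the paper.}
\begin{itemize}[itemsep=0pt]
\item Section~\ref{sec:prelim}: the functional equation, and the objects that enter the
formulas.
\item Section~\ref{sec:expression}: statement and proof of \eqref{eq:intro} and of the
two theorems.
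\item Appendices~\ref{app:roots} and~\ref{app:gluing}: direct proofs of the background
on the kernel and on $w$, for which \cite{RT} relies on the literature.
\end{itemize}

\section{Preliminaries}
\label{sec:prelim}

From now on \ref{H} holds and $t\in(0,1/\hS(1,1))$ is fixed.

\subsection{Kernel functional equation}

Walks start at $(0,0)$. The weight of a walk of length $n$ is $t^n$ times the product
of the weights of its steps. Let $c_{j,k}$ be the total weight of the walks that stay in
$\mathcal C$ and end at $(j,k)$. Let $e_{j,k}$ be the total weight of the walks that
leave $\mathcal C$ for the first time at their last step and end at $(j,k)$. As the steps
are small, $e_{j,k}=0$ unless $\max(j,k)=-1$. Set
\[
  C(x,y)=\sum_{j,k}c_{j,k}x^jy^k,\qquad
  D(y)=\sum_{j\geq0}c_{j,j}y^j,\qquad
  E(x)=\sum_{j,k}e_{j,k}x^{|j-k|}.
\]

\begin{lem}
\label{lem:equation}
Let $s>0$ satisfy $t\hS(s,s)<1$. Then $D(s^2)$ and $E(1/s)$ are finite. On the torus
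$|x|=|y|=s$ we have, with absolutely convergent series,
\begin{equation}
\label{eq:functional}
  C(x,y)=\frac{1-\sum_{j,k}e_{j,k}x^jy^k}{1-t\hS(x,y)}.
\end{equation}
\end{lem}

\begin{proof}
On this torus, the series of any family of walks is dominated by
$\sum_n(t\hS(s,s))^n<\infty$. Appending a step to a confined walk gives either a
non-empty confined walk or a walk that has just left $\mathcal C$. Hence
$t\hS C=C-1+\sum e_{j,k}x^jy^k$, which is \eqref{eq:functional}. Finally
$D(s^2)\leq C(s,s)$, and $E(1/s)=s^2\sum e_{j,k}s^{j+k}$ because $|j-k|=-j-k-2$ when
$\max(j,k)=-1$.
\end{proof}

As in \cite{RT}, we use the step polynomial
\begin{equation}
\label{eq:S}
  S(x,y)=\hS(xy,x^{-1})
  =(\alpha y+\beta)\Big(x+\frac1{xy}\Big)+\gamma y+\frac\delta y
\end{equation}
and its kernel
\[
  K(x,y)=xy\,(tS(x,y)-1)=\ta(y)x^2+\tb(y)x+\tc(y)=a(x)y^2+b(x)y+c(x).
\]
Explicitly,
\[
\begin{array}{lll}
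  \ta(y)=y\,\tc(y), & \tb(y)=t(\gamma y^2+\delta)-y, & \tc(y)=t(\alpha y+\beta),\\[2pt]
  a(x)=tx(\alpha x+\gamma),\quad & b(x)=t(\beta x^2+\alpha)-x,\quad &
  c(x)=t(\delta x+\beta).
\end{array}
\]
The two discriminants are $\td=\tb^2-4\ta\tc$ and $d=b^2-4ac$.

\subsection{Roots, curves and gluing functions}

The three lemmas of this subsection concern the polynomial $K$ only. They are proved in
the appendices.

\begin{lem}
\label{lem:roots}
\leavevmode
\begin{enumerate}[label={\rm(\roman*)}]
\item The roots of $\td$ are simple and satisfy $0\leq y_1<y_2<1<y_3<y_4$, where
$y_4=+\infty$ if $\td$ has degree three. For $s>0$, we have $t\hS(s,s)<1$ if and only if
$y_2<s^2<y_3$.
\item On $\Omega=\mathbb C\setminus([y_1,y_2]\cup[y_3,y_4])$, let $\sqrt{\td}$ be the
branch that is positive on $(y_2,y_3)$. Then $X=2\tc/(\sqrt{\td}-\tb)$ is analytic in
$\Omega$, and for $y\in\Omega$,
\[
  K(X(y),y)=0,\qquad \partial_xK(X(y),y)=-\sqrt{\td(y)},\qquad |yX(y)^2|<1.
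\]
Any other root $x$ of $K(\cdot,y)$ satisfies $|yx^2|>1$.
\end{enumerate}
\end{lem}

\begin{lem}
\label{lem:curve}
The polynomial $d$ has two roots $0\leq x_1<x_2<1$ in the unit disc, and is negative
between them. As $x$ decreases from $x_2$ to $x_1$, the root
\[
  Y(x)=\frac{-b(x)+i\sqrt{-d(x)}}{2a(x)}
\]
of $K(x,\cdot)$ describes a simple arc $\cL_0$ through the upper half-plane. The arc
starts at $Y(x_2)\in(y_2,y_3)$. It ends at $Y(x_1)$, which is negative if $\alpha>0$ and
infinite if $\alpha=0$. At its finite points,
\begin{equation}
\label{eq:fold}
  |Y(x)|>y_2\qquad\text{and}\qquad X(Y(x))=X\big(\overline{Y(x)}\big)=x.
\end{equation}
\end{lem}

Let $\cL$ be the union of $\cL_0$ and its mirror image in the real axis. It is a Jordan
curve on the Riemann sphere. Let $\cG$ be the domain bounded by $\cL$ that contains $0$,
and let $\cG^+$ be its upper half; see Figure~\ref{fig:maps}. We orient $\cL$ and $\cL_0$
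so that $\cG$ lies on their left. The real points of $\cG$ form the interval
$(Y(x_1),Y(x_2))$, where $Y(x_1)$ is read as $-\infty$ if $\alpha=0$. Thus $\cG$ contains
$[y_1,y_2]$, and $\cG\cup\cL$ does not meet $[y_3,y_4]$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.85,font=\small]
\fill[blue!10] (2,0) arc (0:180:2.2 and 1.5) -- cycle;
\draw[gray] (-3.2,0)--(5,0);
\draw[thick] (-0.2,0) ellipse (2.2 and 1.5);
\draw[thick,->] (-0.15,1.5)--(-0.25,1.5);
\draw[line width=2pt] (0,0) node[below]{$y_1$}--(0.8,0) node[below]{$y_2$};
\draw[line width=2pt] (3.7,0) node[below]{$y_3$}--(4.7,0) node[below]{$y_4$};
\node[below left] at (-2.3,0) {$Y(x_1)$};
\node[below right] at (1.9,0) {$Y(x_2)$};
\node at (-0.6,0.7) {$\cG^+$};
\node at (1.5,1.4) {$\cL_0$};
\draw[->] (5.3,0.6)--(6.5,0.6) node[midway,above]{$w$};
\fill[blue!10] (7,0) rectangle (13,-1.5);
\draw[gray] (7,0)--(13,0);
\draw[line width=2pt] (7,0)--(8.6,0) node[above]{$u_0$};
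\draw[thick] (10,0) node[above]{$u_1$}--(12,0) node[above]{$u_2$};
\fill (10,0) circle (1.5pt);
\fill (12,0) circle (1.5pt);
\draw[->] (11.5,-0.25)--(10.5,-0.25);
\end{tikzpicture}
\caption{The function $w$ folds $\cL$ onto $[u_1,u_2]$ (schematic view, bounded case)}
\label{fig:maps}
\end{figure}

\begin{defn}[Conformal gluing function]
A conformal gluing function is a one-to-one meromorphic function $w$ on $\cG$ that has a
finite limit at every point of $\cL$ and satisfies $w(z)=w(\overline z)$ on $\cL$. We
write
\[
  u_0=w(y_1),\qquad u_1=w(Y(x_1)),\qquad u_2=w(Y(x_2)).
\]
\end{defn}

\begin{lem}
\label{lem:gluing}
There is a conformal gluing function $w$, with a pole at $y_2$ of residue $r>0$, such
that:
\begin{enumerate}[label={\rm(\roman*)}]
\item $w(\overline y)=\overline{w(y)}$, and $w$ maps $\cG^+$ onto the lower half-plane,
homeomorphically up to the boundary. Moreover $u_0<u_1<u_2$, $w(\cL_0)=[u_1,u_2]$ and
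$w([y_1,y_2])=[-\infty,u_0]$;
\item $r\,\td\,(w')^2=\td'(y_2)(w-u_0)(w-u_1)(w-u_2)$;
\item $y=O(|w(y)-u_1|^{-1/2})$ as $y\to Y(x_1)$.
\end{enumerate}
Every conformal gluing function with a pole at $y_2$ has the form $Aw+B$, with constants
$A\neq0$ and $B$.
\end{lem}

For this $w$, we take $\sqrt r>0$, and we take $\sqrt{w-u_0}$ and
$\sqrt{\td'(y_2)(w-u_1)(w-u_2)}$ positive on $(y_2,Y(x_2))$. By (i), the former is
analytic in $\cG\setminus[y_1,y_2]$ and positive on $\cL$, and the latter is meromorphic
in $\cG$. For $Aw+B$, these three roots are multiplied by $\sqrt A$, $\sqrt A$ and $A$
respectively, with one fixed choice of $\sqrt A$.

\section{Expression for the generating functions}
\label{sec:expression}

\subsection{Main results and discussion}

All the information that we need about the walks is in the next lemma.

\begin{lem}
\label{lem:key}
The series $D$ has an analytic continuation to $\mathbb C\setminus[y_3,y_4]$. At the
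points of this domain with $|y|>y_2$, the series $E$ converges at $X(y)$, and
\begin{equation}
\label{eq:key}
  \sqrt{\td(y)}\,D(y)=y-E(X(y)).
\end{equation}
\end{lem}

In the two theorems, $w$ is any conformal gluing function with a pole at $y_2$, and $r$
is its residue. At $y=y_2$ the formulas are understood by continuity.

\begin{thm}[Thm.~7 in \cite{RT}]
\label{thm:main}
For $y\in\cG$,
\[
  D(y)=\frac{-w'(y)\sqrt r}{\sqrt{\td'(y_2)(w(y)-u_1)(w(y)-u_2)}}\;
  \frac1{2i\pi}\int_{\cL}\frac{z\,w'(z)}{\sqrt{w(z)-u_0}\,(w(z)-w(y))}\dd z.
\]
\end{thm}

\begin{thm}[Thm.~6 in \cite{RT}]
\label{thm:other}
For $y\in\cG$,
\[
  D(y)=\frac{\Psi(w(y))}{2i\pi}\int_{\cL_0}\frac{z-\overline z}{\sqrt{\td(z)}}\,
  \frac{w'(z)}{\Psi^+(w(z))\,(w(z)-w(y))}\dd z,
\]
where
\[
  \Psi(u)=(u-u_1)\exp\Gamma(u),\qquad
  \Gamma(u)=\frac1{2i\pi}\int_{\cL_0}
  \log\Bigg(\frac{\sqrt{\td(\overline z)}}{\sqrt{\td(z)}}\Bigg)\frac{w'(z)}{w(z)-u}\dd z.
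\]
The logarithm is continuous along $\cL_0$ and vanishes at $Y(x_2)$, and $\Psi^+(w(z))$
is the limit of $\Psi(w(y))$ as $y\to z$ within $\cG$.
\end{thm}

Both right-hand sides are unchanged when $w$ is replaced by $Aw+B$. In the proofs we
may therefore take the function $w$ of Lemma~\ref{lem:gluing}. We add three comments.

\smallskip
$\bullet$ The linear factor of $\Psi(u)$ is printed as $u-Y(x_1)$ in \cite[Thm.~6]{RT}.
This is a misprint for $u-w(Y(x_1))$, which is what the general formula in
\cite[App.~B]{RT} gives.

\smallskip
$\bullet$ The diagonal determines the whole series $C$. Indeed, \eqref{eq:key} gives $E$
on an open set, and since $e_{j,k}=e_{k,j}$, Equation~\eqref{eq:functional} reads
\[
  C(x,y)=\frac1{1-t\hS(x,y)}\Big(1-\frac{E(1/x)+E(1/y)}{2xy}\Big).
\]

$\bullet$ Section~\ref{sec:other} shows that $\Psi(w(y))$ is a constant multiple of
$\sqrt{w(y)-u_0}/\sqrt{\td(y)}$. So the exponential in Theorem~\ref{thm:other} is
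algebraic in $y$ and $w(y)$, and the two theorems describe the same integral.

\subsection{Proof of Lemma \ref{lem:key}}

Let $y_2<s^2<y_3$, so that Lemma~\ref{lem:equation} applies. If a Laurent series
$P=\sum p_{j,k}x^jy^k$ converges absolutely on the torus $|x|=|y|=s$, then its diagonal
is given, for $|y|=s^2$, by
\[
  \diag P=\sum_jp_{j,j}y^j
  =\frac1{2i\pi}\oint_{|x|=1/s}P(xy,x^{-1})\frac{\mathrm dx}{x}.
\]
By Lemma~\ref{lem:roots}, $X(y)$ is the only root of $K(\cdot,y)$ in the disc
$|x|\leq1/s$. Hence, for $j\geq k$,
\[
  \diag\frac{x^jy^k}{1-t\hS(x,y)}
  =-\frac{y^{j+1}}{2i\pi}\oint_{|x|=1/s}\frac{x^{j-k}}{K(x,y)}\dd x
  =\frac{y^{1+\max(j,k)}X(y)^{|j-k|}}{\sqrt{\td(y)}}.
\]
As $\hS$ is symmetric, the first expression is symmetric in $j$ and $k$. So is the last
one, and they are therefore equal for all $(j,k)$. Now take the diagonal of
\eqref{eq:functional} term by term. Since $\max(j,k)=-1$ at every exit point, we obtain
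\eqref{eq:key} in the annulus $y_2<|y|<y_3$.

By Lemma~\ref{lem:equation}, $D$ converges for $|y|<y_3$ and $E$ converges for
$|x|<y_2^{-1/2}$. If $|y|>y_2$ and $y\notin[y_3,y_4]$, then $y\in\Omega$ and
$|X(y)|<|y|^{-1/2}<y_2^{-1/2}$. Thus $(y-E(X(y)))/\sqrt{\td(y)}$ is analytic at all such
points, and it continues $D$. \qed

\subsection{Cauchy's formula on the folded contour}

\begin{lem}
\label{lem:cauchy}
Let $F$ be analytic in $\cG$ and continuous up to $\cL\setminus\{Y(x_1)\}$. Assume that
$F=O(|w-u_1|^{-1/2})$ near $Y(x_1)$. Then for $y\in\cG\setminus\{y_2\}$,
\[
  F(y)-F(y_2)=\frac1{2i\pi}\int_{\cL_0}
  \big(F(z)-F(\overline z)\big)\frac{w'(z)}{w(z)-w(y)}\dd z.
\]
\end{lem}

\begin{proof}
The function $\Phi=F\circ w^{-1}$ is analytic outside $[u_1,u_2]$, including at infinity.
For $u=w(y)$ and small $\varepsilon>0$, Cauchy's formula gives
\[
  \Phi(u)-\Phi(\infty)=\frac1{2i\pi}\oint\frac{\Phi(v)}{v-u}\dd v,
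\]
where $v$ runs clockwise through the points at distance $\varepsilon$ from the segment.
Let $\varepsilon\to0$. Since $\Phi(v)=O(|v-u_1|^{-1/2})$ near the segment, the two
half-circles contribute $O(\varepsilon^{1/2})$, and dominated convergence applies to the
two straight sides. At $v=w(z)$ with $z\in\cL_0$, the lower side carries the value $F(z)$
and has the orientation of $\cL_0$. The upper side carries $F(\overline z)$ and has the
opposite orientation.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

On the connected set $\cG\setminus[y_1,y_2]$, define
\[
  f(y)=\frac{\sqrt{\td(y)}}{\sqrt{w(y)-u_0}}.
\]
In $\cG$, the only zeros of $\td$ are the simple zeros $y_1$ and $y_2$. The one-to-one
function $w-u_0$ has a simple zero at $y_1$ and a simple pole at $y_2$. So $f^2$ is
analytic in $\cG$, and its only zero is a double zero at $y_2$. As $\cG$ is simply
connected, $f$ extends analytically to $\cG$, with a simple zero at $y_2$ and no other
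zero.

By Lemma~\ref{lem:key}, $F=fD$ is analytic in $\cG$ and vanishes at $y_2$, and near $\cL$
we have
\[
  F(z)=\frac{z-E(X(z))}{\sqrt{w(z)-u_0}}.
\]
Here $E(X(z))$ is bounded near $Y(x_1)$, since $X(z)\to0$ if $z\to\infty$. By
Lemma~\ref{lem:gluing}~(iii), $F$ therefore satisfies the hypotheses of
Lemma~\ref{lem:cauchy}. On $\cL$ we have $w(z)=w(\overline z)$, and
$X(z)=X(\overline z)$ by \eqref{eq:fold}. So the unknown series $E$ cancels from
$F(z)-F(\overline z)$, and
\begin{equation}
\label{eq:solution}
  D(y)=\frac1{f(y)}\,\frac1{2i\pi}\int_{\cL_0}
  \frac{z-\overline z}{\sqrt{w(z)-u_0}}\,\frac{w'(z)}{w(z)-w(y)}\dd z.
\end{equation}
The terms in $z$ and in $-\overline z$ converge separately, by
Lemma~\ref{lem:gluing}~(iii). They are the contributions of the upper and lower halves of
$\cL$ to the integral of Theorem~\ref{thm:main}. Finally, $1/f$ and the prefactor in that
theorem have the same square, by Lemma~\ref{lem:gluing}~(ii). Both are positive on
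$(y_2,Y(x_2))$, where $w$ decreases, so they are equal. \qed

\subsection{Proof of Theorem \ref{thm:other}}
\label{sec:other}

The function $N=(w-u_1)f$ is analytic and zero-free in $\cG$, because the pole of $w$
cancels the zero of $f$. It remains continuous and non-zero on $\cL\setminus\{Y(x_1)\}$.
Let $\ell$ be the logarithm of $N$ that is real on $(y_2,Y(x_2))$. Along $\cL_0$,
\[
  \ell(\overline z)-\ell(z)
  =\log\Bigg(\frac{\sqrt{\td(\overline z)}}{\sqrt{\td(z)}}\Bigg),
\]
with the determination fixed in the theorem.

To check the growth of $\ell$, write $N^2=\td\,(w-u_1)^2/(w-u_0)$. On each half of $\cG$,
each of the factors $y-y_k$ and $w-u_k$ stays in a half-plane, so
$\operatorname{Im}\ell$ is bounded. By Lemma~\ref{lem:gluing}~(iii),
$\operatorname{Re}\ell=O\big(\big|\log|w-u_1|\big|\big)$ near $Y(x_1)$. Hence
Lemma~\ref{lem:cauchy} applies to $\ell$ and gives $\Gamma(w(y))=\ell(y_2)-\ell(y)$. In
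other words,
\[
  \Psi(w(y))=\frac{N(y_2)}{f(y)},\qquad\text{so that}\qquad
  \frac{\Psi(w(y))}{\Psi^+(w(z))\sqrt{\td(z)}}=\frac1{f(y)\sqrt{w(z)-u_0}}.
\]
The formula of Theorem~\ref{thm:other} is thus exactly \eqref{eq:solution}. \qed

{\footnotesize
\begin{thebibliography}{99}

\bibitem{Ak} N.~I. Akhiezer.
\emph{Elements of the theory of elliptic functions}.
American Mathematical Society, 1990.

\bibitem{BBMR} O.~Bernardi, M.~Bousquet-M\'elou and K.~Raschel.
Counting quadrant walks via Tutte's invariant method.
\emph{Comb. Theory} 1, 2021. arXiv:1708.08215.

\bibitem{BM05} M.~Bousquet-M\'elou.
Walks in the quarter plane: Kreweras' algebraic model.
\emph{Ann. Appl. Probab.} 15, 2005. arXiv:math/0401067.

\bibitem{BM16} M.~Bousquet-M\'elou.
Square lattice walks avoiding a quadrant.
\emph{J. Combin. Theory Ser. A} 144, 2016. arXiv:1511.02111.

\bibitem{BM23} M.~Bousquet-M\'elou.
Enumeration of three-quadrant walks via invariants: some diagonally symmetric models.
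\emph{Canad. J. Math.} 75, 2023. arXiv:2112.05776.

\bibitem{BMM} M.~Bousquet-M\'elou and M.~Mishna.
Walks with small steps in the quarter plane.
\emph{Contemp. Math.} 520, 2010. arXiv:0810.4387.

\bibitem{DT} T.~Dreyfus and A.~Trotignon.
On the nature of four models of symmetric walks avoiding a quadrant.
\emph{Ann. Comb.} 25, 2021. arXiv:2006.02299.

\bibitem{EP} A.~Elvey Price.
Enumeration of three quadrant walks with small steps and walks on other $M$-quadrant
cones. arXiv:2204.06847.

\bibitem{FFR} G.~Fayolle, S.~Franceschi and K.~Raschel.
Stationary Brownian motion in a 3/4-plane: reduction to a Riemann--Hilbert problem via
Fourier transforms. arXiv:2206.12859.

\bibitem{FIM} G.~Fayolle, R.~Iasnogorodski and V.~Malyshev.
\emph{Random walks in the quarter plane}. Second edition, Springer, 2017.

\bibitem{Ra} K.~Raschel.
Counting walks in a quadrant: a unified approach via boundary value problems.
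\emph{J. Eur. Math. Soc.} 14, 2012. arXiv:1003.1362.

\bibitem{RT} K.~Raschel and A.~Trotignon.
On walks avoiding a quadrant.
\emph{Electron. J. Combin.} 26, 2019. arXiv:1807.08610.

\bibitem{Sp} F.~Spitzer.
\emph{Principles of random walk}. Second edition, Springer, 1976.

\end{thebibliography}}

\appendix

\section{Proofs of Lemmas \ref{lem:roots} and \ref{lem:curve}}
\label{app:roots}

\begin{proof}[Proof of Lemma \ref{lem:roots}]
(i) We have $\td(s^2)=p(s)p(-s)$, where
\[
  p(s)=-\tb(s^2)-2s\,\tc(s^2)=s^2\big(1-t\hS(s,s)\big).
\]
On $(0,\infty)$, the function $t\hS(s,s)$ is convex, tends to infinity at both ends, and
is less than $1$ at $s=1$. So it is less than $1$ exactly on an interval $(s_2,s_3)$
containing $1$, whose ends are roots of $p$. For $k=2,3$ we get
$p(-s_k)=4s_k\tc(s_k^2)>0$. Since $p(0)\leq0$, there is a root $-s_1\in(-s_2,0]$. If
$\gamma>0$, then $p(s)\to-\infty$ as $s\to-\infty$, and there is a root $-s_4<-s_3$. The
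degree of $\td$ is four if $\gamma>0$ and three otherwise, so the distinct numbers
$y_k=s_k^2$ are all its roots. Since $p(-1)>p(1)>0$, we have $\td(1)>0$, and so $\td>0$
on $\Omega\cap\mathbb R$.

(ii) We claim that $\operatorname{Re}(\tb/\sqrt{\td})$ has no zero in $\Omega$. At such a
zero $y$, we would have $\tb^2=-\mu\td$ for some $\mu\geq0$. In both cases below, $y$ is
real and $\td(y)\leq0$, which is impossible in $\Omega$.
\begin{itemize}
\item If $\mu>0$, then $\tb^2-4\lambda^2y\tc^2=0$ with $\lambda=\sqrt{\mu/(1+\mu)}<1$.
Part (i), applied to the weights $(\lambda\alpha,\lambda\beta,\gamma,\delta)$, shows that
$y$ is real. Then $\td=-\tb^2/\mu\leq0$.
\item If $\mu=0$, then $y$ is a root of $\tb$. This polynomial has degree at most two, is
positive on $(-\infty,0)$ and is negative at $1$. Hence $y\geq0$, and
$\td=-4y\tc^2\leq0$.
\end{itemize}
As $\Omega$ is connected and $\tb(1)<0$, the real part is negative throughout $\Omega$.
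This means that $|\sqrt{\td}+\tb|<|\sqrt{\td}-\tb|$. So $X$ is analytic, and the relation
$4\ta\tc=\tb^2-\td$ gives
\[
  K(X,y)=0,\qquad 2\ta X+\tb=-\sqrt{\td},\qquad
  |yX^2|=\frac{|\sqrt{\td}+\tb|}{|\sqrt{\td}-\tb|}<1.
\]
If there is a second root, then the product of the two roots is $\tc/\ta=1/y$. This proves
the last assertion.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:curve}]
On the unit circle we have $|b(x)+x|<1$ and
\[
  |b|\geq1-t(\alpha+\beta)>t(\alpha+\gamma)+t(\beta+\delta)\geq|a|+|c|\geq2\sqrt{|ac|}.
\]
By Rouch\'e's theorem, $b$ has one root $x_0$ in the unit disc and $d$ has two. Moreover
$b(1)<0<d(1)$, and $a$ and $c$ are positive on $(0,\infty)$.

If $\alpha>0$, then $x_0\in(0,1)$ and $d(0)>0>d(x_0)$. Hence $0<x_1<x_0<x_2<1$, and
$Y(x_1)<0<Y(x_2)$. If $\alpha=0$, then $x_0=0$, $d(0)=0$ and $d'(0)=-4t^2\beta\gamma<0$.
Hence $0=x_1<x_2<1$, and $Y(x_2)>0$. In both cases $d<0$ on $(x_1,x_2)$, and there
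\[
  |Y(x)|^2=\frac{c(x)}{a(x)}=\frac{\delta+\beta/x}{\gamma+\alpha x}.
\]
This is strictly decreasing in $x$. So $\cL_0$ is a simple arc, on which
$|Y(x)|\geq Y(x_2)$, and it ends at infinity when $\alpha=0$.

Next we locate $\eta=Y(x_2)$. It is a double root of $K(x_2,\cdot)$, so $S=1/t$ and
$\partial_yS=0$ at $(x_2,\eta)$. The function $\sigma\mapsto S(x_2^\sigma,\eta^\sigma)$
is convex, and it is smaller at $0$ than at $1$. Its derivative at $1$ is therefore
positive. By \eqref{eq:S}, this derivative equals
\[
  (\alpha\eta+\beta)\Big(x_2-\frac1{x_2\eta}\Big)\log x_2,
\]
so $\eta x_2^2<1$. In particular $x_2+1/(x_2\eta)>2/\sqrt\eta$, and \eqref{eq:S} gives
\[
  \hS(\sqrt\eta,\sqrt\eta)=S(1/\sqrt\eta,\eta)<S(x_2,\eta)=1/t.
\]
By Lemma~\ref{lem:roots}~(i), $\eta\in(y_2,y_3)$.

The finite points of $\cL_0$ thus lie in $\Omega$ and have modulus greater than $y_2$. By
Lemma~\ref{lem:roots}~(ii), the continuous function $|Y(x)|x^2$ never equals $1$. It is
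less than $1$ at $x_2$, hence everywhere, and this identifies $x$ with $X(Y(x))$. Since
$X(\overline y)=\overline{X(y)}$, we obtain \eqref{eq:fold}.
\end{proof}

\section{Construction of the conformal gluing function}
\label{app:gluing}

We use the following classical fact, see \cite{Ak}. Let $R$ be the open rectangle with
vertices $0$, $h_1$, $h_1+ih_2$, $ih_2$, where $h_1,h_2>0$. Let $\wp$ be Weierstrass'
function with periods $2h_1$ and $2ih_2$. Then $\wp$ maps $R$ conformally onto the lower
half-plane. It decreases from $+\infty$ to $-\infty$ along the boundary of $R$, followed
counterclockwise from $0$, and
\begin{equation}
\label{eq:wp}
  (\wp')^2=4\big(\wp-\wp(ih_2)\big)\big(\wp-\wp(h_1+ih_2)\big)\big(\wp-\wp(h_1)\big).
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:gluing}]
The integral
\[
  \omega(y)=\int_{y_2}^y\frac{\mathrm dz}{\sqrt{\td(z)}}
\]
is analytic in the upper half-plane and continuous on its closure, infinity included. The
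boundary of $\cG^+$ consists of four arcs,
\[
  y_2\to Y(x_2)\to Y(x_1)\to y_1\to y_2.
\]
Along them, $(\mathrm d\omega)^2=(\mathrm dy)^2/\td(y)$ is successively positive,
negative, positive and negative. On the three real arcs this is the sign of $\td$. On
$\cL_0$, differentiate $K(x,Y(x))=0$, and use that $(\partial_xK)^2=\td$ and
$(\partial_yK)^2=d$ wherever $K=0$. This gives $Y'(x)^2/\td(Y(x))=1/d(x)<0$.

So $\omega$ maps the four arcs monotonically onto segments that are alternately horizontal
and vertical, the first going from $0$ to the right. These segments close up, hence they
bound a rectangle. By the argument principle, the rectangle is described counterclockwise,
so it has the form $R$ above, and $\omega$ maps $\cG^+$ conformally onto $R$. Being a
continuous bijection between the closures, it is a homeomorphism between them.

Set $w=\wp\circ\omega$ on $\cG^+$, and extend it to $\cG$ by Schwarz reflection. This is a
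conformal gluing function with a pole at $y_2$, and it satisfies (i).
Equation~\eqref{eq:wp} becomes
\[
  \td\,(w')^2=4(w-u_0)(w-u_1)(w-u_2).
\]
Letting $y\to y_2$, we find $4r=\td'(y_2)>0$, which proves (ii).

Property (iii) is trivial if $Y(x_1)$ is finite. Otherwise $\alpha=0$, so $\gamma>0$ and
$\td$ has degree four. Then $\omega(y)=h_1+ih_2+O(1/y)$ as $y\to\infty$ in $\cG^+$. Since
$\wp'(h_1+ih_2)=0$, we get $w(y)-u_1=O(1/y^2)$, which is (iii).

Finally, let $w_*$ be another conformal gluing function with a pole at $y_2$. Then
$w_*\circ w^{-1}$ is analytic in $\mathbb C\setminus[u_1,u_2]$, and the gluing condition
makes it continuous on $\mathbb C$. By Morera's theorem it is entire. It has a simple pole
at infinity, so it is affine.
\end{proof}

\end{document}
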